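\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{xexample}[theorem]{Example}
\newtheorem{xdefinition}[theorem]{Definition}
\newtheorem{xquestion}[theorem]{Question}
\newenvironment{example}{\begin{xexample}\em}{\end{xexample}}
\newenvironment{definition}{\begin{xdefinition}\em}{\end{xdefinition}}
\newenvironment{question}{\begin{xquestion}\em}{\end{xquestion}}
\newenvironment{proof}{\noindent{\it Proof.}}{\hfill QED\par\medskip}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title{Locally minimal abelian groups\\ and a relative Prodanov--Stoyanov theorem}
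\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Au\ss enhofer, Chasco, Dikranjan and Dom\'{\i}nguez proved that a complete, locally quasi-convex, locally minimal abelian group is almost minimal: it has a compact subgroup whose quotient is uniformly free from small subgroups. We determine the exact range of this theorem. A complete locally minimal abelian group is almost minimal if and only if it is locally GTG, and there are Polish locally minimal abelian groups which are not. We answer five of the six questions raised by those authors.

We also describe local minimality in abelian groups without any additional hypothesis. It is equivalent to local essentiality in the completion together with precompactness of certain sequences. Every complete locally minimal abelian group is an extension of a compact group by a metrizable locally minimal group, and so is \v Cech complete. The main tool is a version of the Prodanov--Stoyanov theorem relative to a continuous seminorm.

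Keywords: locally minimal group, minimal group, almost minimal group, locally GTG group, UFSS group, Prodanov--Stoyanov theorem

MSC 22A05, 54H11
\end{abstract}

\section{Introduction}

A Hausdorff group is minimal when its topology cannot be weakened to another Hausdorff group topology. Prodanov and Stoyanov \cite{PS} proved that minimal abelian groups are precompact. Hence an abelian group is minimal exactly when it is precompact and essential in its completion. Local minimality, due to Morris and Pestov \cite{MP}, only forbids those weaker topologies which retain one prescribed neighborhood of zero. All normed spaces have this property, so it does not imply even local precompactness.

Au\ss enhofer, Chasco, Dikranjan and Dom\'{\i}nguez developed the theory of locally minimal groups in \cite{LM1,LM2}. Their criterion \cite[Theorem 3.5]{LM2} reduces the description of these groups to the complete case. For that case they proved that a complete {\em locally quasi-convex} locally minimal abelian group is almost minimal \cite[Theorem 6.12, Corollary 6.14]{LM2}. The proof uses duality. They asked whether the result extends to the wider class of locally GTG groups, where characters need not separate points \cite[Questions 7.5, 7.6]{LM2}. Less is known when no convexity is assumed. Peng \cite{Peng} showed that countable bounded locally minimal abelian groups are discrete. Dikranjan, He and Peng \cite{DHP} showed that complete locally minimal abelian groups contain compact $G_\delta$-subgroups.

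Our first goal is a local counterpart of the Prodanov--Stoyanov theorem which holds for all abelian groups. In Section 3 we consider a Hausdorff group topology that is minimal among those making a given seminorm $p$ continuous. We prove that for every neighborhood $V$ of zero, some $p$-ball is covered by finitely many translates of $V$ (Theorem \ref{relPS}). The case $p=0$ is the theorem of Prodanov and Stoyanov. In Section 4 we deduce that an abelian group is locally minimal if and only if it is locally essential in its completion and has a neighborhood $U$ of zero with the following property: a sequence $(x_k)$ is precompact whenever all finite sums $\sum c_kx_k$ with $c_k\in\Z$, $|c_k|\le k$, lie in $U$ (Theorem \ref{criterion}). For complete groups we obtain an open mapping theorem, and a compact subgroup with metrizable locally minimal quotient (Theorem \ref{complete}).

Our second goal is to decide when this quotient can be taken uniformly free from small subgroups. In Section 5 we prove that a complete abelian group is almost minimal if and only if it is locally minimal and locally GTG (Theorem \ref{almost}). This gives positive answers to Questions 7.2, 7.5 and 7.6 of \cite{LM2}. The condition ``locally GTG'' cannot be omitted. It fails for some Polish locally minimal groups, and even for a locally minimal topology on $\Z$ without small subgroups (Theorem \ref{examples}). Example \ref{closed} answers Questions 7.1 and 7.3 of \cite{LM2} negatively.

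The plan of the proof of Theorem \ref{relPS} comes from Prodanov and Stoyanov; see \cite[\S 2.7]{DPS} and Banakh's quantitative version \cite{Ban}. One chooses a sufficiently independent sequence and weakens the topology by means of its integer combinations with coefficient sum zero. In \cite{Ban} the sequence is found with an invariant mean, and the new topology is shown to be Hausdorff with F\o lner's theorem. Both tools are applied to subgroups, whereas we have to work inside the balls of a seminorm. Lemmas \ref{select} and \ref{small} take their place.

\section{Background}

\paragraph{Notation and terminology}
All groups are abelian. Topological groups are Hausdorff, but an auxiliary {\em group topology} need not be. We put $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. We write $\V(0)$ or $\V_\tau(0)$ for the filter of neighborhoods of zero in $(G,\tau)$, and ``neighborhood'' always means a neighborhood of zero. The completion of $G$ is $\wt G$. For $B\subseteq G$ and $j\in\Z$ we put $jB=\{jx:x\in B\}$.

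A {\em seminorm} is a subadditive function $p:G\to[0,\infty)$ with $p(0)=0$ and $p(-x)=p(x)$. It is a {\em norm} if it vanishes only at $0$. In any group topology, each neighborhood contains $\{x:p(x)<1\}$ for some bounded continuous seminorm $p$ (see \cite[\S 3.3]{AT}).

The following notions are those of \cite{LM1,LM2}. Given $U\in\V_\tau(0)$, the group $(G,\tau)$ is {\em $U$-locally minimal} if $\tau$ is the only Hausdorff group topology $\sigma\le\tau$ with $U\in\V_\sigma(0)$. This property passes to smaller neighborhoods, and $G$ is {\em locally minimal} if it holds for some $U$. A subgroup of $G$ is {\em essential} if it meets every nonzero closed subgroup nontrivially. It is {\em locally essential} if this holds for the nonzero closed subgroups contained in some fixed neighborhood.

For a symmetric set $U$ containing $0$ let
$$(1/n)U=\{x: x,2x,\dots,nx\in U\},\qquad U_\infty=\bigcap_n(1/n)U .$$
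If $(1/m)U+(1/m)U\subseteq U$ for some $m$, then $U$ is a {\em GTG set}. In that case the sets $(1/n)U$ are a basis at zero for a group topology $\mathcal T_U$. A topological group is
\begin{itemize}
\item {\em locally GTG} if it has a basis of GTG neighborhoods;
\item {\em NSS} if some neighborhood contains no nonzero subgroup;
\item {\em UFSS} (uniformly free from small subgroups) if the sets $(1/n)U$ are a basis at zero for some symmetric neighborhood $U$, called {\em distinguished};
\item {\em almost minimal} if its quotient by some closed minimal subgroup is UFSS.
\end{itemize}
Subgroups of locally GTG groups are locally GTG, and so are all locally quasi-convex groups \cite[Proposition 5.3]{LM2}.

\begin{facts}\label{facts}
Let $H$ be a dense subgroup of a topological abelian group $G$.
\begin{itemize}
\item[(A)] $H$ is minimal iff $G$ is minimal and $H$ is essential in $G$ {\rm \cite[Theorem 2.5.1]{DPS}}.
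\item[(B)] $H$ is locally minimal iff $G$ is locally minimal and $H$ is locally essential in $G$ {\rm \cite[Theorem 3.5]{LM2}}.
\item[(C)] If $H$ is almost minimal, then $H$ is locally minimal and $G$ is almost minimal {\rm \cite[Theorem 6.5, Proposition 6.7]{LM2}}.
\end{itemize}
\end{facts}

\paragraph{Two lemmas on compactness}
A filter base $\mathcal F$ in a topological group $G$ is {\em totally bounded} if for every $V\in\V(0)$ there are $B\in\mathcal F$ and a finite $F\subseteq G$ with $B\subseteq F+V$. The set $B$ may depend on $V$. A sequence is {\em precompact} if for every $V\in\V(0)$ its range is covered by finitely many translates of $V$.

\begin{lemma}\label{filter}
Let $\mathcal F$ be a totally bounded filter base in a complete group. Then $K=\bigcap_{B\in\mathcal F}\ol B$ is compact, and for every $V\in\V(0)$ the set $K+V$ contains a member of $\mathcal F$. If $\mathcal F$ is a basis at zero for some group topology, then $K$ is a subgroup.
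\end{lemma}

\begin{proof}
An ultrafilter containing all the sets $\ol B$ is Cauchy, so it converges to a point of $K$. This applies to every ultrafilter containing $K$, hence $K$ is compact. If $K+V$ contained no member of $\mathcal F$, some ultrafilter would contain both $\mathcal F$ and the complement of $K+V$, and it could not converge to a point of $K$. Finally, $B'-B'\subseteq B$ with $B,B'\in\mathcal F$ implies $K-K\subseteq\ol B$. This gives the last assertion.
\end{proof}

\begin{lemma}\label{near}
Let $K$ be a compact subgroup of a topological group and let $W\in\V(0)$. There exist a closed symmetric neighborhood $Z\subseteq W$, a symmetric neighborhood $V$ and an integer $M\ge2$ such that
\begin{equation}\label{eqnear}
x,y\in(1/M)Z\cap(K+V)\quad\Longrightarrow\quad x+y\in Z .
\end{equation}
\end{lemma}

\begin{proof}
Take $W_1\in\V(0)$ with $W_1+W_1\subseteq W$. By the Peter--Weyl theorem, $K$ has a closed subgroup $K'\subseteq W_1$ such that $K/K'$ is NSS. Choose a closed symmetric neighborhood $Z_0\subseteq W_1$ such that the image of $Z_0\cap K$ in $K/K'$ contains no nonzero subgroup. Choose also an open neighborhood $Z_1$ with $Z_1+Z_1\subseteq Z_0$.

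The set $Z=K'+Z_0\subseteq W$ is closed and symmetric. From $Z\cap K=K'+(Z_0\cap K)$ we get $Z_\infty\cap K=K'$. So the decreasing closed sets $(1/M)Z\setminus(K'+Z_1)$ have no common point in $K$. By compactness one of them, with $M\ge2$, misses $K$. It then misses $K+V$ for some symmetric $V\in\V(0)$. Thus $(1/M)Z\cap(K+V)\subseteq K'+Z_1$, which implies (\ref{eqnear}).
\end{proof}

\section{A relative Prodanov--Stoyanov theorem}

\subsection{A topology on the free abelian group}

Let $A$ be the free abelian group with basis $(e_k)_{k\in\N}$. We write its elements as $c=\sum c_ke_k$, and for $m\in\N$ we put
$$C_m=\{c\in A:\ |c_k|\le k/m\ \mbox{ for all }k\}.$$
Then $C_{2m}+C_{2m}\subseteq C_m$ and $e_k\in C_m$ for $k\ge m$. If $c\in C_m$, then $c_k=0$ for $k<m$.

Fix a free ultrafilter $u$ on $\N$. A sequence $(x_k)$ is {\em $u$-Cauchy} in a group topology if for every neighborhood $V$ there is $S\in u$ such that $x_k-x_l\in V$ for all $k,l\in S$. A {\em weight} is a sequence $w=(w_k)$ of positive reals with $\lim_u w_k=0$. Put
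$$L_w=\Big\{c\in A:\ \sum_k c_k=0,\ \ \sum_k w_k|c_k|<1\Big\}.$$
Since $L_{w+w'}\subseteq L_w\cap L_{w'}$ and $L_{2w}+L_{2w}\subseteq L_w$, these sets are a basis at zero for a group topology $\lambda$ on $A$. The sequence $(e_k)$ is $u$-Cauchy in $\lambda$. Each $C_m$ is a $\lambda$-neighborhood, as the weight $w_k=m/k$ shows. Moreover,
\begin{equation}\label{pure}
L_w\cap jA\subseteq jL_w\qquad(j\in\N).
\end{equation}
The next lemma is an instance of Graev's description of free abelian topological groups.

\begin{lemma}\label{graev}
If $(e_k)$ is $u$-Cauchy in a group topology $\theta$ on $A$, then every $P\in\V_\theta(0)$ contains some $L_w$.
\end{lemma}

\begin{proof}
Let $q$ be a bounded $\theta$-continuous seminorm with $\{q<1\}\subseteq P$. By hypothesis, $w_k=1/k+\lim_{l\to u}q(e_k-e_l)$ defines a weight. If $c\in L_w$, then $c=\sum_kc_k(e_k-e_l)$ for every $l$. Hence $q(c)\le\sum_k|c_k|\,q(e_k-e_l)$, and the limit in $l$ along $u$ gives $q(c)<1$.
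\end{proof}

\begin{lemma}\label{small}
Let $K$ be a compact subgroup of a topological group $G$ and let $W\in\V(0)$. There is $V\in\V(0)$ with the following property: if a homomorphism $\psi:A\to G$ satisfies $\psi(C_m)\subseteq K+V$ for some $m$, then $\psi(L_w)\subseteq W$ for some weight $w$.
\end{lemma}

\begin{proof}
Take $Z,V,M$ from Lemma \ref{near}, and shrink $V$ so that $V+V+V+V\subseteq Z$. Given $\psi$ and $m$, put $P=C_m\cap\psi^{-1}(Z)$. If $c,d\in(1/M)P$, then $c,d\in C_{2m}$, and $\psi(c+d)\in Z$ by (\ref{eqnear}). So $c+d\in P$, and $P$ is a GTG set.

Choose a finite $F$ with $K\subseteq F+V$. For $r\in\N$ and $k\ge rm$ we have $\psi(re_k)\in F+V+V$. Hence there is $S_r\in u$, contained in $[rm,\infty)$, such that the points $\psi(re_k)$, $k\in S_r$, lie in a single translate of $V+V$. Then $r(e_k-e_l)\in P$ for $k,l\in S_r$. It follows that $e_k-e_l\in(1/n)P$ for $k,l\in S_1\cap\dots\cap S_n$. Thus $(e_k)$ is $u$-Cauchy in $\mathcal T_P$, and Lemma \ref{graev} gives a weight $w$ with $L_w\subseteq P\subseteq\psi^{-1}(W)$.
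\end{proof}

\subsection{Minimality with respect to a seminorm}

In this subsection $p$ is a continuous seminorm on a topological group $(G,\tau)$, and $B_\eps=\{x:p(x)<\eps\}$. For $j\in\N$, we call $D\subseteq G$ {\em $j$-large} if $jB_\eps\subseteq F+D$ for some $\eps>0$ and some finite $F\subseteq G$.

\begin{lemma}\label{select}
Let $j_1,\dots,j_m\in\N$, and let $D_1,\dots,D_m$ be symmetric sets such that $D_i+D_i$ is not $j_i$-large. For every finite $F\subseteq G$ and every $\eps>0$ there is $y\in B_\eps$ with $j_iy\notin F+D_i$ for $i=1,\dots,m$.
\end{lemma}

\begin{proof}
Fix an integer $R>m|F|$. For each $i$, the hypothesis allows us to choose successively $y_{i,1},\dots,y_{i,R}\in B_{\eps/m}$ with $j_i(y_{i,r}-y_{i,s})\notin D_i+D_i$ for $r\ne s$. For $\mathbf r\in\{1,\dots,R\}^m$ put $y(\mathbf r)=\sum_iy_{i,r_i}\in B_\eps$.

Fix $i$, a point $f\in F$, and all coordinates of $\mathbf r$ except the $i$-th. Then $j_iy(\mathbf r)\in f+D_i$ holds for at most one value of $r_i$. So the conclusion fails for $y(\mathbf r)$ for at most $m|F|R^{m-1}<R^m$ tuples $\mathbf r$.
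\end{proof}

Write $j\preceq j'$ if $V+j'B_\delta$ is $j$-large for all $V\in\V(0)$ and $\delta>0$.

\begin{lemma}\label{order}
\begin{itemize}
\item[(a)] If $j\preceq j'$ and $D$ is $j'$-large, then $V+D$ is $j$-large for every $V\in\V(0)$.
\item[(b)] The relation $\preceq$ is reflexive and transitive, and $j\preceq j'$ implies $tj\preceq tj'$ for $t\in\N$.
\item[(c)] If $r$ and $\ell$ are coprime and $rj\preceq\ell j$, then $j\preceq\ell j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Combine inclusions $j'B_\delta\subseteq F+D$ and $jB_\eps\subseteq F'+V+j'B_\delta$.

(b) Reflexivity is clear, and transitivity follows from (a). For the last assertion, given $V$ choose $V'\in\V(0)$ with $tV'\subseteq V$, and multiply an inclusion $jB_\eps\subseteq F+V'+j'B_\delta$ by $t$.

(c) Let $ar+b\ell=1$ with $a,b\in\Z$. Given $V$ and $\delta$, choose $\eps$ and a finite $F$ with $rjB_\eps\subseteq F+V+\ell jB_{\delta/2}$. If $p(x)$ is small enough, then $jx=rj(ax)+\ell j(bx)\in F+V+\ell jB_\delta$.
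\end{proof}

\begin{theorem}\label{relPS}
Let $p$ be a continuous seminorm on a topological abelian group $(G,\tau)$. Suppose that $p$ is not continuous in any strictly coarser Hausdorff group topology. Then the filter base $\{B_\eps:\eps>0\}$ is totally bounded in $(G,\tau)$.
\end{theorem}

\begin{proof}
Assume that some neighborhood is not $1$-large. We shall construct a homomorphism $\varphi:A\to G$, with $x_k=\varphi(e_k)$, such that
\begin{itemize}
\item[(i)] $p(x_k)\to0$;
\item[(ii)] $(x_k)$ is not $u$-Cauchy in $\tau$;
\item[(iii)] if a net $(c^\alpha)$ converges to $0$ in $(A,\lambda)$ and $\varphi(c^\alpha)\to a$ in $(G,\tau)$, then $a=0$.
\end{itemize}
This will suffice. Indeed, the sets $V+\varphi(L_w)$, where $V\in\V_\tau(0)$ and $w$ is a weight, are a basis at zero for a group topology $\sigma\le\tau$. A point lying in all these sets is the limit of a net as in (iii), so $\sigma$ is Hausdorff. The sequence $(x_k)$ is $u$-Cauchy in $\sigma$, so $\sigma\ne\tau$ by (ii). By (i), $w_k=(p(x_k)+1/k)/\eps$ is a weight for each $\eps>0$, and $B_\eps+\varphi(L_w)\subseteq B_{2\eps}$. Hence $p$ is $\sigma$-continuous, a contradiction.

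If $c^\alpha\to0$ in $\lambda$, then each coordinate of $c^\alpha$ is eventually zero. Consequently, for every integer $s\ge0$,
\begin{equation}\label{diff}
c^\alpha-c^\beta\in sA\ \mbox{ for all }\alpha,\beta\ge\alpha_0\quad\Longrightarrow\quad c^\alpha\in sA\ \mbox{ for all }\alpha\ge\alpha_0 .
\end{equation}

\medskip
\noindent{\bf Case 1.} {\em Some neighborhood is $j$-large for no $j\in\N$.}

Choose a symmetric $W\in\V(0)$ such that $W+W$ is contained in that neighborhood. By Lemma \ref{select} we can choose recursively $x_k\in B_{1/k}$ with
$$jx_k\notin\Big\{\sum_{i<k}b_ix_i:\ b_i\in\Z,\ |b_i|\le k\Big\}+W\qquad(1\le j\le k).$$
Looking at the last nonzero coordinate, we see that $\varphi(c)\notin W$ for every nonzero $c\in C_1$. So (i) and (ii) hold. For a net as in (iii), we have $c^\alpha-c^\beta\in C_1$ and $\varphi(c^\alpha-c^\beta)\in W$ for all large $\alpha,\beta$, hence $c^\alpha=c^\beta$. By (\ref{diff}) with $s=0$, the net is eventually zero, and $a=0$.

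\medskip
\noindent{\bf Case 2.} {\em Every neighborhood is $j$-large for some $j\in\N$.}

If $1\preceq\ell$ held for every prime $\ell$, Lemma \ref{order}(b) would give $1\preceq j$ for all $j$. By Lemma \ref{order}(a) every neighborhood would then be $1$-large. So we can fix a prime $\ell$ with $1\not\preceq\ell$. Let $h$ be the least $n\ge 0$ such that $\ell^n\preceq\ell^{n+1}$, and put $h=\infty$ if there is none. Then $h\ge1$, and by Lemma \ref{order}(b)
\begin{equation}\label{height}
\ell^{\min(s,h)}\preceq\ell^s\qquad(s\ge0).
\end{equation}
In the rest of the proof $n$ denotes a nonnegative integer.

For $n<h$ and $0<r<\ell$, Lemma \ref{order}(c) gives $r\ell^n\not\preceq\ell^{n+1}$. Hence for each $n<h$ there are a symmetric $V_n\in\V(0)$ and $\delta_n>0$ such that, with
$$D_n=V_n+\ell^{n+1}B_{\delta_n},$$
the set $D_n+D_n$ is not $r\ell^n$-large for any $0<r<\ell$. By Lemma \ref{select} we can choose recursively $y_k\in G$ such that $p(y_k)<2^{-k}/(k\cdot k!)$ and
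\begin{equation}\label{choice}
r\ell^ny_k\notin\Big\{\sum_{i<k}b_iy_i:\ b_i\in\Z,\ |b_i|\le\ell^k\Big\}+D_n
\end{equation}
whenever $0<r<\ell$ and $n<\min(h,k)$. Let $t_k$ be the largest divisor of $k!$ prime to $\ell$, and put $x_k=t_ky_k$. Clearly (i) holds.

\medskip
\noindent{\em Claim 1. Let $n<h$, and let $m>n$ satisfy $2^{1-m}<\delta_n$. If $c\in C_m\cap\ell^nA$ and $\varphi(c)\in V_n$, then $c\in\ell^{n+1}A$.}

\smallskip
Write $c_kt_k=r_k\ell^n+b_k\ell^{n+1}$ with integers $b_k$ and $0\le r_k<\ell$. Then $r_k=b_k=0$ whenever $c_k=0$, and $|b_k|\le|c_kt_k|\le k\cdot k!$. So $p(\sum b_ky_k)\le2^{1-m}<\delta_n$, and
$$\sum_kr_k\ell^ny_k=\varphi(c)-\ell^{n+1}\sum_kb_ky_k\in D_n .$$
If some $r_k$ were nonzero, the largest such $k$ would satisfy $k\ge m>n$ and violate (\ref{choice}). Thus $\ell^{n+1}$ divides every $c_kt_k$, and hence every $c_k$. This proves Claim 1.

\smallskip
Taking $n=0$ and $c=e_k-e_l$, we get $x_k-x_l\notin V_0$ for all large distinct $k,l$. So (ii) holds.

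\medskip
\noindent{\em Claim 2. For every $W\in\V(0)$ there are $n\le h$ and a weight $w$ with $\ell^n\varphi(L_w)\subseteq W$.}

\smallskip
Let $\mathcal F$ consist of the sets $\ell^n\varphi(C_m)$ with $n\le h$ and $m\in\N$. Since $\ell C_{\ell m}\subseteq C_m$ and $C_{2m}+C_{2m}\subseteq C_m$, it is a basis at zero for a group topology. We check that it is totally bounded in $(G,\tau)$.

A given $V\in\V(0)$ is $\ell^st$-large for some $s\ge0$ and some $t$ prime to $\ell$. Put $n=\min(s,h)$. By (\ref{height}) and Lemma \ref{order}, $V+V$ is $\ell^nt$-large, say $\ell^ntB_\eps\subseteq F+V+V$ with $F$ finite. Take $m\ge t$ with $2^{1-m}<\eps$. As $t$ divides $t_k$ for $k\ge m$, we have $\varphi(C_m)\subseteq tB_\eps$. Hence $\ell^n\varphi(C_m)\subseteq F+V+V$, as required.

By Lemma \ref{filter} there is a compact subgroup $K$ of $\wt G$ such that $K+V$ contains a member of $\mathcal F$ for every neighborhood $V$ in $\wt G$. Let $V$ be provided by Lemma \ref{small} for $K$ and for a neighborhood in $\wt G$ whose trace on $G$ lies in $W$. Choose $n\le h$ and $m$ with $\ell^n\varphi(C_m)\subseteq K+V$. Claim 2 follows on taking $\psi=\ell^n\varphi$.

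\medskip
Now let $(c^\alpha)$ and $a$ be as in (iii). We show by induction on $n\le h$ that $c^\alpha\in\ell^nA$ eventually. This is trivial for $n=0$. Suppose it holds for some $n<h$, and take $m$ as in Claim 1. For all large $\alpha,\beta$ we have $c^\alpha-c^\beta\in C_m\cap\ell^nA$ and $\varphi(c^\alpha-c^\beta)\in V_n$. Claim 1 and (\ref{diff}) then give the assertion for $n+1$.

Finally, given $W\in\V(0)$, take $n$ and $w$ from Claim 2. Eventually $c^\alpha\in L_w\cap\ell^nA$, so $\varphi(c^\alpha)\in\ell^n\varphi(L_w)\subseteq W$ by (\ref{pure}). Therefore $a=0$, and (iii) holds.
\end{proof}

\section{A description of the locally minimal abelian groups}

\subsection{Small sequences and complete groups}

\begin{definition}
Let $U$ be a symmetric neighborhood in $G$. A sequence $(x_k)$ in $G$ is {\em $U$-small} if $x_k\in(1/k)U$ for every $k$. It is {\em jointly $U$-small} if $\sum_{k=1}^nc_kx_k\in U$ for every $n$ and all integers $c_k$ with $|c_k|\le k$.
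\end{definition}

Jointly small sequences will characterize local minimality, and small sequences will characterize almost minimality.

\begin{proposition}\label{tb}
For a symmetric neighborhood $U$ in $(G,\tau)$ consider the conditions:
\begin{itemize}
\item[(a)] $G$ is $U$-locally minimal;
\item[(b)] for every group topology $\rho\le\tau$ with $U\in\V_\rho(0)$, the filter $\V_\rho(0)$ is totally bounded in $(G,\tau)$;
\item[(c)] every jointly $U$-small sequence is precompact.
\end{itemize}
Each of (a) and (c) implies (b). If (b) holds for $U$, then (c) holds for every symmetric neighborhood $U_1$ with $U_1+U_1\subseteq U$.
\end{proposition}

\begin{proof}
Given $\rho$ as in (b), take a $\rho$-continuous seminorm $p$ whose unit ball $B_1$ lies in $U$. It suffices to show that its balls form a totally bounded filter base. Under (a) this is Theorem \ref{relPS}, because $U$ is a neighborhood in every topology which makes $p$ continuous. Suppose next that some $V\in\V_\tau(0)$ is not $1$-large. Then we can choose $x_k\notin\{x_1,\dots,x_{k-1}\}+V$ with $p(x_k)<2^{-k}/k$. This sequence is jointly $U$-small and not precompact, so (c) fails.

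Now assume (b), and let $(x_k)$ be jointly $U_1$-small. Define $\varphi:A\to G$ by $\varphi(e_k)=x_k$, so that $\varphi(C_1)\subseteq U_1$. The sets $V+\varphi(C_m)$, with $V\in\V_\tau(0)$ and $m\in\N$, are a basis at zero for a group topology $\rho\le\tau$ with $U\in\V_\rho(0)$. Since $x_k\to0$ in $\rho$, condition (b) shows that $(x_k)$ is precompact in $\tau$.
\end{proof}

\begin{theorem}\label{complete}
For a complete abelian group $G$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $G$ is locally minimal;
\item[(b)] for some symmetric neighborhood $U$, every jointly $U$-small sequence is precompact;
\item[(c)] there is a neighborhood $U$ with the following property: if $f:G\to H$ is a continuous homomorphism into a Hausdorff group and $f^{-1}(O)\subseteq U$ for some neighborhood $O$ in $H$, then $\ker f$ is compact and $f:G\to f(G)$ is open;
\item[(d)] $G$ has a compact subgroup $N$ such that $G/N$ is metrizable and locally minimal.
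\end{itemize}
\end{theorem}

\begin{proof}
The implication (a)$\Rightarrow$(b) is contained in Proposition \ref{tb}. For (c)$\Rightarrow$(a), apply (c) to the identity map onto $G$ with a coarser topology.

(b)$\Rightarrow$(c): Take $U$ from (b) and let $f$ be as in (c). By Proposition \ref{tb}, the preimages of the neighborhoods in $H$ form a totally bounded filter base. The intersection of their closures is $\ker f$. By Lemma \ref{filter}, $\ker f$ is compact, and for every $V\in\V(0)$ there is a neighborhood $O'$ in $H$ with $f^{-1}(O')\subseteq\ker f+V$. Then $O'\cap f(G)\subseteq f(V)$.

(c)$\Rightarrow$(d): Take a continuous seminorm $p$ with $\{p<1\}\subseteq U$. Put $N=p^{-1}(0)$, and let $\ol p$ be the norm induced on $G/N$. Applying (c) to $G\to(G/N,\ol p)$, we see that $N$ is compact and that $\ol p$ defines the quotient topology. Let $\sigma$ be a coarser Hausdorff group topology on $G/N$ in which $\{\ol p<1\}$ is a neighborhood. Then (c) applies to $G\to(G/N,\sigma)$ too, so $\sigma$ is the quotient topology.

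(d)$\Rightarrow$(b): Let $\pi:G\to G/N$ be the quotient map. By Proposition \ref{tb}, $G/N$ has a symmetric neighborhood $O$ for which all jointly $O$-small sequences are precompact. Since $N$ is compact, preimages under $\pi$ of precompact sets are precompact. So $U=\pi^{-1}(O)$ satisfies (b).
\end{proof}

A complete group which has a metrizable quotient by a compact subgroup is \v Cech complete \cite[\S 4.3]{AT}. So the properties noted in \cite[Remark 6.8]{LM2} for complete almost minimal groups hold in general.

\begin{corollary}\label{cech}
Every complete locally minimal abelian group is \v Cech complete. In particular it is a Baire space and a $k$-space.
\end{corollary}

\subsection{Groups which need not be complete}

\begin{theorem}\label{criterion}
A topological abelian group $G$ is locally minimal if and only if the following two conditions hold:
\begin{itemize}
\item[(a)] $G$ is locally essential in $\wt G$;
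\item[(b)] for some symmetric neighborhood $U$ in $G$, every jointly $U$-small sequence is precompact.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity follows from Facts \ref{facts}(B) and Proposition \ref{tb}. For sufficiency, by Facts \ref{facts}(B) and Theorem \ref{complete} we only need to transfer (b) to $\wt G$.

Take a symmetric neighborhood $O$ in $\wt G$ with $(O+O)\cap G\subseteq U$, and let $(z_k)$ be jointly $O$-small. Given a neighborhood $V$ in $\wt G$, choose a continuous seminorm $q$ with $\{q<1\}\subseteq O\cap V$ and points $x_k\in G$ with $q(x_k-z_k)<2^{-k}/k$. Then $(x_k)$ is jointly $U$-small, so it lies in $F+V$ for some finite $F$. Hence $(z_k)$ lies in $F+V+V$.
\end{proof}

The next result was proved for locally GTG groups in \cite[\S 5.2]{LM1} and for countable groups in \cite{Peng}.

\begin{corollary}
A locally minimal abelian group $G$ of finite exponent with $|G|<\mathfrak c$ is discrete.
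\end{corollary}

\begin{proof}
Suppose $G$ is not discrete, and put $X[n]=\{x\in\wt G:nx=0\}$. Multiplication by a prime $\ell$ maps $X[n\ell]$ into $X[n]$ with kernel $X[\ell]$. So if $X[\ell]$ were discrete for all primes $\ell$, every $X[n]$ would be discrete, and so would $\wt G$. Fix a prime $\ell$ with $X[\ell]$ not discrete. By Corollary \ref{cech}, $X[\ell]$ is a \v Cech complete space without isolated points, so its nonempty open sets have at least $\mathfrak c$ points. If a symmetric $V$ witnesses local essentiality of $G$ in $\wt G$, then $G$ contains $X[\ell]\cap(1/\ell)V$. Thus $|G|\ge\mathfrak c$.
\end{proof}

\section{Almost minimal groups}

\subsection{Almost minimality and the locally GTG property}

The first step of the implication (d)$\Rightarrow$(a) below is modelled on the subgroup trapping argument in the Gleason--Yamabe theorem (see \cite{Tao}).

\begin{theorem}\label{almost}
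For a complete abelian group $G$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $G$ is almost minimal;
\item[(b)] $G$ is locally minimal and locally GTG;
\item[(c)] $G$ is $U$-locally minimal for some GTG neighborhood $U$;
\item[(d)] for some symmetric neighborhood $U$, every $U$-small sequence is precompact.
\end{itemize}
\end{theorem}

\begin{proof}
Note first that (d) holds for $U$ iff the filter base $\{(1/n)U:n\in\N\}$ is totally bounded. Indeed, a $U$-small sequence lies eventually in each $(1/n)U$. Conversely, if total boundedness fails for some $V\in\V(0)$, we can choose $x_k\in(1/k)U$ outside $\{x_1,\dots,x_{k-1}\}+V$.

(a)$\Rightarrow$(b): Local minimality is part of Facts \ref{facts}(C). Let $K$ be a closed minimal subgroup such that $G/K$ is UFSS, with distinguished neighborhood $O$ and quotient map $\pi$. By the Prodanov--Stoyanov theorem, $K$ is compact. Given a neighborhood $W\subseteq\pi^{-1}(O)$, take $Z,V,M$ from Lemma \ref{near}, and choose $n\ge M$ with $(1/n)O\subseteq\pi(V)$. Then $(1/n)Z\subseteq(1/M)Z\cap(K+V)$. By (\ref{eqnear}), $Z$ is a GTG neighborhood contained in $W$.

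(b)$\Rightarrow$(c) is clear, and (c)$\Rightarrow$(d) follows from Proposition \ref{tb} with $\rho=\mathcal T_U$.

(d)$\Rightarrow$(a): We may assume that $U$ is closed. Then $U_\infty$ is compact by Lemma \ref{filter}. Take $W\in\V(0)$ with $W+W\subseteq U$. We claim that $\langle O_\infty\rangle\subseteq W$ for some symmetric neighborhood $O\subseteq W$.

Suppose not. For each such $O$ choose a subgroup $H_O\not\subseteq W$ generated by finitely many elements of $O_\infty$, with as few of them as possible. Omitting one generator gives a subgroup contained in $W$. So $H_O\subseteq W+O\subseteq U$, and $\ol{H_O}\subseteq U_\infty$. Direct the neighborhoods $O$ by reverse inclusion. The nonempty closed subsets of $U_\infty$ form a compact space in the Vietoris topology, so a subnet of $(\ol{H_O})$ converges to a compact set $K$. If $a,b\in K$ and $V$ is a symmetric neighborhood, some $\ol{H_O}$ meets $a+V$ and $b+V$ and lies in $K+V$. Then $a-b\in K+V+V+V$. Hence $K$ is a subgroup.

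Take $Z,V,M$ from Lemma \ref{near} for $K$ and $W$. There is $O\subseteq Z$ with $H_O\subseteq K+V$. By (\ref{eqnear}), if two subgroups of $H_O$ lie in $Z$, so does their sum. As $H_O$ is a finite sum of cyclic groups contained in $O$, we get $H_O\subseteq Z\subseteq W$. This contradiction proves the claim.

For $O$ as in the claim, the subgroup $K_1=\ol{\langle O_\infty\rangle}$ lies in $U_\infty$ and is therefore compact. Apply Lemma \ref{near} again, now to $K_1$ and $O$, and let $Z,V,M$ denote the new data. The closed symmetric set $N=Z_\infty$ lies in $K_1$. Applying (\ref{eqnear}) to $jx$ and $jy$ for $x,y\in N$ and $j\in\N$, we see that $N$ is a subgroup. By (\ref{eqnear}) again, the neighborhood $Y=(1/M)Z\cap V$ satisfies $N+Y\subseteq Z$. So for the quotient map $\pi:G\to G/N$ we have
$$\pi^{-1}\big((1/n)\pi(Y)\big)=(1/n)(N+Y)\subseteq(1/n)Z .$$
Since $Z\subseteq U$, Lemma \ref{filter} shows that for each $V'\in\V(0)$ the set $N+V'$ contains some $(1/n)Z$. Thus $G/N$ is UFSS with distinguished neighborhood $\pi(Y)$. As $N$ is compact, $G$ is almost minimal.
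\end{proof}

The implication (b)$\Rightarrow$(a) answers \cite[Question 7.5]{LM2}. The following corollary answers Questions 7.6 and 7.2 of that paper.

\begin{corollary}\label{gtg}
For a locally minimal abelian group $G$ the following assertions are equivalent:
\begin{itemize}
\item[(a)] $G$ is locally GTG;
\item[(b)] $G$ is $U$-locally minimal for some GTG neighborhood $U$;
\item[(c)] $\wt G$ is almost minimal.
\end{itemize}
In particular, every almost minimal abelian group is locally GTG.
\end{corollary}

\begin{proof}
(a)$\Rightarrow$(b) is clear. Assume (b). By Proposition \ref{tb}, the sets $(1/n)U$ form a totally bounded filter base. Take an open symmetric neighborhood $O$ in $\wt G$ with $O\cap G\subseteq U$. Each $(1/n)O$ is open, so it lies in the closure of $(1/n)U$. Hence $\wt G$ satisfies Theorem \ref{almost}(d), which gives (c). If (c) holds, then $\wt G$ is locally GTG by Theorem \ref{almost}, and so is its subgroup $G$. The last assertion follows from Facts \ref{facts}(C).
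\end{proof}

\subsection{A complete locally minimal abelian group need not be almost minimal}

Let $X_n$, $n\in\N$, be abelian groups with norms $|\cdot|_n$ whose closed balls are compact. Their {\em $\ell_1$-sum} is
$$E=\Big\{x\in\prod_nX_n:\ \|x\|=\sum_n|x_n|_n<\infty\Big\}.$$
With the norm $\|\cdot\|$ it is a Polish group, in which the finitely supported elements are dense. The next proof is a gliding hump argument.

\begin{proposition}\label{sum}
The group $E$ is $U$-locally minimal for $U=\{x:\|x\|\le1\}$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a coarser Hausdorff group topology with $U\in\V_\sigma(0)$. Let $v$ be an ultrafilter on $E$ converging to $0$ in $\sigma$. We must show that it converges to $0$ in norm.

The set $U$ belongs to $v$ and is compact in the product topology. So $v$ converges coordinatewise to some $a\in U$. For every $R\in\N$ we have $\{x:Rx\in U\}\in v$, and hence $Ra\in U$. Put $d=\lim_{x\to v}\|x-a\|\le2$. Then
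\begin{equation}\label{hump}
\lim_{x\to v}\|y+(x-a)\|=\|y\|+d\qquad(y\in E).
\end{equation}
For finitely supported $y$ this follows from coordinatewise convergence, and the general case follows by density.

Given $R\in\N$, take $O\in\V_\sigma(0)$ such that every sum of $R$ elements of $O$ lies in $U$. Since $O\in v$, we can use (\ref{hump}) to choose successively $x^1,\dots,x^R\in O$ with $\|\sum_{i\le j}(x^i-a)\|\ge j(d-1/R)$ for $j\le R$. Then
$$Rd-1\le\|x^1+\dots+x^R\|+\|Ra\|\le2 .$$
As $R$ is arbitrary, $d=0$. So $v$ converges to $a$ in norm, and hence in $\sigma$. Since $\sigma$ is Hausdorff, $a=0$.
\end{proof}

The groups used below are of familiar kinds: the summable ideal, a Nakano sequence space, and a monothetic group in the manner of Rolewicz \cite{Rol}.

\begin{theorem}\label{examples}
There is a Polish locally minimal abelian group which is neither almost minimal nor locally GTG. It can be chosen to be any one of the following:
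\begin{itemize}
\item[(a)] a group of exponent $2$;
\item[(b)] a real topological vector space;
\item[(c)] a monothetic NSS group.
\end{itemize}
Moreover, $\Z$ admits a metrizable locally minimal NSS group topology which is neither locally GTG nor UFSS.
\end{theorem}

\begin{proof}
By Proposition \ref{sum} and Theorem \ref{almost}, it suffices to find an $\ell_1$-sum $E$ of each kind with the following property. For every $0<\delta<1/2$ there is a $U_\delta$-small sequence which is not precompact, where $U_\delta=\{x:\|x\|\le2\delta\}$.

(a) Let $X_n=\Z/2\Z$ with $|1|_n=1/n$. Since the harmonic series diverges, there are disjointly supported $z^k\in E$ with $\delta\le\|z^k\|\le2\delta$. They form a sequence which is not precompact, and $(1/k)U_\delta=U_\delta$ for every $k$.

(b) Let $X_n=\R$ with $|t|_n=|t|^{1/n}$. By dominated convergence, $E$ is a topological vector space. Let $z^k$ have $k$-th coordinate $\delta^k$ and all other coordinates zero. For $1\le j\le k$ we have $\|jz^k\|\le k^{1/k}\delta\le2\delta$, while $\|z^k-z^l\|=2\delta$ for $k\ne l$.

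(c) Let $X_n=\T$ with $|t|_n=|t|^{1/n}$, where $|t|$ now denotes the distance to the nearest integer. The sequence defined in (b) works again. Every nonzero subgroup of $\T$ has an element with $|t|\ge1/4$, so $\{x:\|x\|<1/4\}$ contains no nonzero subgroup of $E$.

The tori $\T^m\times\{0\}$ have dense union in $E$, so any two nonempty open sets $O,O'$ meet one and the same torus. By Kronecker's theorem, $O'$ contains a topological generator of that torus. Thus the open set $\{x:\langle x\rangle\cap O\ne\emptyset\}$ is dense for every nonempty open $O$. Letting $O$ run through a countable base, we obtain from Baire's theorem a dense cyclic subgroup of $E$.

This subgroup is infinite and NSS. It is locally essential because $E$ is NSS, so it is locally minimal by Facts \ref{facts}(B). By Corollary \ref{gtg} it is neither locally GTG nor almost minimal. In particular it is not UFSS.
\end{proof}

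By \cite[Theorem 5.10]{LM1}, an abelian group is UFSS iff it is locally minimal, NSS and locally GTG. Theorem \ref{examples} shows that the third condition is needed there as well, even for topologies on $\Z$.

\subsection{Closed subgroups and smaller neighborhoods}

Condition (d) of Theorem \ref{almost} passes to closed subgroups, so almost minimality does too for complete groups. Question 7.3 of \cite{LM2} asks whether this holds in general. Question 7.1 of \cite{LM2} concerns a GTG neighborhood $U$ such that $G$ is $U$-locally minimal and $G/U_\infty$ is UFSS. It asks whether every smaller GTG neighborhood has the same properties. An enlargement of an example from that paper gives negative answers to both.

\begin{example}\label{closed}
Write $Soc(X)$ for the subgroup of $X$ generated by the elements of prime order. In \cite[Example 6.17]{LM2} one finds a compact group $K$ with a topological generator $x$, and a continuous epimorphism $\zeta:K\to\T$ with kernel $L_0\cong\prod_\ell\Z/\ell^2\Z$, where $\ell$ runs through the odd primes. For $N=Soc(L_0)$ and $G=\langle x\rangle\oplus N$, it is shown there that every nonzero closed subgroup of $L_0$ meets $N$ nontrivially, that $G/N$ is not UFSS, and that $G$ is not almost minimal.

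Put $H=\langle x\rangle+Soc(K)$ and $D=\langle\zeta(x)\rangle\le\T$. A nonzero closed subgroup of $K$ either meets $L_0$ nontrivially or is isomorphic to a closed subgroup of $\T$. In both cases it has an element of prime order. So $H$ is dense and essential in $K$, and it is minimal by Facts \ref{facts}(A). Since $\zeta(x)$ has infinite order, $H\cap\zeta^{-1}(D)=G$ and $H\cap L_0=N$.

(a) The group $H\times D$ is almost minimal, because $D$ is UFSS. Its closed subgroup $\{(y,t):\zeta(y)=t\}$ is topologically isomorphic to $G$, so it is not almost minimal.

(b) In the group $H$, the GTG neighborhood $U=H$ witnesses local minimality, and $H/U_\infty$ is trivial. The GTG neighborhood $V=\{y\in H:|\zeta(y)|\le1/4\}$ has $V_\infty=N$. The quotient $H/N$ is not UFSS, since it contains $G/N$.
\end{example}

\section{Open questions}

One seminorm is all that local minimality requires. The proof of Theorem \ref{relPS} depends on this restriction, since it selects a sequence on which $p$ tends to zero.

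\begin{question}
Let $\rho$ be an arbitrary group topology on an abelian group $G$, and let $\tau$ be minimal among the Hausdorff group topologies finer than $\rho$. Is $\V_\rho(0)$ totally bounded in $(G,\tau)$?
\end{question}

Corollary \ref{gtg} and Facts \ref{facts}(B) identify the locally GTG locally minimal abelian groups with the dense locally essential subgroups of the complete almost minimal groups. We have not addressed \cite[Question 7.4]{LM2}, which asks when a dense subgroup of an almost minimal group is itself almost minimal. Example \ref{closed} suggests a related problem.

\begin{question}
Is every locally GTG locally minimal abelian group topologically isomorphic to a closed subgroup of an almost minimal abelian group?
\end{question}

\end{document}
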